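\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}\newcommand{\g}{\mathbf g}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cZ}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\begin{document}

\begin{center}
{\LARGE Static Einstein-Yang-Mills systems on all\\[1mm]
compact simply connected homogeneous spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
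\end{center}

\begin{abstract}
Let $G$ be a compact connected semisimple Lie group and $H$ any closed connected subgroup. It is proved that $\R\times G/H$ carries a static $G$-invariant solution of the Einstein-Yang-Mills (EYM) equations with cosmological constant, whose gauge group is a product of copies of $G$. Thus the assumption that $G/H$ be symmetric, made in the static construction of Rudolph and Tok, can be dropped. Every such space is also the internal space of compactifications to Minkowski, de Sitter and anti-de Sitter spacetime. The proof combines min-max values of the Yang-Mills energy with an induction over homogeneous fibrations. For circle bundles over irreducible Hermitian symmetric spaces the solution is explicit and generalizes the sphaleron on $S^3$. Finally, if $H$ has maximal rank, it is shown that the gauge group $H$ and the canonical connection suffice, for arbitrary gauge couplings.
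\end{abstract}

\section{Introduction}

Since the work of Cremmer, Scherk and Luciani \cite{CSL} it has been known that a Yang-Mills field can balance the curvature of a compact space, so that the product of this space with a flat spacetime solves the Einstein-Yang-Mills (EYM) equations. The classical solutions on a homogeneous space $G/H$ are built from the Killing form and the Maurer-Cartan form \cite{CSL,classical,KMRV}. They work well on symmetric spaces. On other spaces the Einstein equations have several independent components, and these have been treated for particular spaces and families \cite{KMRV,nonsym}. The simplest example of all is the static $SU(2)$ universe $\R\times S^3$ \cite{Hosotani}. More recently the same equations have been studied in connection with the Ricci-Yang-Mills flow \cite{RYM} and with moduli problems \cite{BMS}.

All these product solutions come from a Riemannian metric $\g$ and a connection with curvature $F$ which satisfy
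\begin{equation}\label{EYM}
D^*F=0,\qquad Ric=T+\lambda\,\g,\qquad
T_{\mu\nu}=\gamma(F_{\mu\tau},{F_\nu}^{\tau}).
\end{equation}
Here $\gamma$ is a positive definite invariant scalar product on the gauge algebra. It contains the gauge couplings and the gravitational constant. A static solution on $\R\times G/H$ corresponds to $\lambda=0$. Rudolph and Tok \cite{RT} obtained a solution with $\lambda>0$ on every $G/H$ with $G$ compact and semisimple, and a solution with $\lambda=0$ if $G/H$ is symmetric. Their ansatz does not give $\lambda=0$ in general (see section \ref{static}), and we know of no general existence theorem for $\lambda\le0$. Our purpose is to prove one.

\medskip\noindent
{\bf Theorem 1.} {\it Let $G$ be a compact connected semisimple Lie group and $H\ne G$ a closed subgroup. Assume that $H$ is connected, or that its Lie algebra $\fh$ contains its own centralizer in $\fg$. Let $d$ be the dimension of the space of invariant symmetric 2-tensors on $G/H$. Then for every $\lambda\in\R$ there are a $G$-invariant metric on $G/H$, a non-flat $G$-invariant connection on a trivial bundle with structure group $G^N$, $N\le d$, and a scalar product $\gamma$, which solve (\ref{EYM}).}
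\medskip

The second alternative contains the symmetric spaces of \cite{RT}. The first contains every compact simply connected homogeneous manifold \cite{Montgomery}. The analogous statement without gauge field is false, since some of these spaces have no invariant Einstein metric \cite{WZ}.

In Theorem 1 the couplings $\gamma$ are part of the solution and are not prescribed. For a disconnected $H$ which violates the second alternative, we get a solution only on the finite cover $G/H_0$. Dynamical stability is not discussed.

Several ideas are borrowed. Maximizing the scalar curvature over invariant metrics, and the compactness argument for maximal subgroups, go back to Wang and Ziller \cite{WZ}. Fibre and base are compared in a similar spirit in the prescribed Ricci curvature problem \cite{PZ}. We use mountain pass values \cite{AR}, and we deal with their lack of differentiability by the convexity argument known from extremal eigenvalue problems \cite{Nad}.

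In section \ref{general} we set up a variational principle for (\ref{EYM}), and in section \ref{static} we pass to spacetime. In section \ref{fibration} we show that the principle applies to $G/H$ if it applies to $K/H$ and $G/K$. The spaces which cannot be decomposed in this way are of two kinds. They are treated in sections \ref{primitive} and \ref{circle}, which completes the proof. In the last section we return to the gauge field of \cite{RT} and show that it suffices for all subgroups of maximal rank.

\section{General construction}\label{general}

For the induction we have to admit compact groups $G$ which are neither semisimple nor connected. The space $G/H$ is always connected and of positive dimension. Let $\fz(\fg)$ be the centre of $\fg$ and $\fc(\fh)$ the centralizer of $\fh$ in $\fg$. We call $(G,H)$ {\it regular} if
\begin{equation}\label{perfect}
\fg=\fh+[\fg,\fg]
\end{equation}
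and one of the following conditions holds:
\begin{itemize}
\item[(i)] $G$ and $H$ are connected and $\fc(\fh)\subset\fh+\fz(\fg)$,
\item[(ii)] $\fc(\fh)\subset\fh$.
\end{itemize}
We work with regular pairs and return to the setting of Theorem 1 at the end of section \ref{circle}.

Fix an $\Ad(G)$-invariant scalar product $Q$ on $\fg$, put $\fm=\fh^\perp$ and let $B$ be the Killing form. An invariant metric is an $\Ad(H)$-invariant scalar product $\g$ on $\fm$. In a $\g$-orthonormal basis $e_i$ its scalar curvature and the variation of the latter are \cite{Besse}
\begin{equation}\label{R}
R(\g)=-\frac12\sum_iB(e_i,e_i)-\frac14\sum_{i,j}|[e_i,e_j]_\fm|_\g^2,
\qquad dR(v)=-\langle Ric,v\rangle_\g .
\end{equation}
These formulae hold for any $\Ad(H)$-invariant complement $\fm$.

Let $U$ be a closed subgroup with $H\subset U\subset G$. By Wang's theorem \cite{KN}, the invariant connections on $G\times_HU$ form the affine space $\cA$ of $H$-equivariant linear maps $\phi:\fg\to\fu$ with $\phi|_\fh=\id$. The curvature
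$$F(X,Y)=[\phi X,\phi Y]-\phi[X,Y]$$
vanishes if one argument lies in $\fh$. We put
$$E_\g(\phi)=\sum_{i,j}|F(e_i,e_j)|_Q^2,\qquad
T_\phi(X,Y)=\sum_jQ\big(F(X,e_j),F(Y,e_j)\big).$$
The derivative of $E_\g(\phi)$ with respect to $\g$ in the direction $v$ is $-2\langle T_\phi,v\rangle_\g$. Critical points of $E_\g$ on $\cA$ solve the Yang-Mills equation, because $D^*F$ is invariant and hence tangent to $\cA$. They remain solutions when the structure group is extended to $G$. The centralizer $C_U(H)$ acts on $\cA$ by gauge transformations, and we write $\cB=\cA/C_U(H)$. We need two properties of the curvature.

\medskip\noindent
(A) {\it A bound on $F$ implies a bound on $\phi$.}

\smallskip
By (\ref{perfect}) it suffices to bound $\phi$ on $[\fg,\fg]$. This algebra is spanned by triples with $[X_1,X_2]=X_3$ and cyclic permutations. Represent $A_i=\phi X_i$ by antihermitean $n\times n$ matrices with $A_3=i\,{\rm diag}(a_j)$. The bound on $F$ gives
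$$(a_j-a_k\pm1)(A_1\pm iA_2)_{jk}=O(1).$$
Suppose that $a=\max|a_j|$ is large. Between $0$ and the extreme $a_j$ there is an open interval of length $a/n$ which contains no $a_k$. Let $\Pi$ project onto the eigenspaces beyond this gap. The blocks of $A_1,A_2$ which are off-diagonal with respect to $\Pi$ are $O(1/a)$, so $\tr\Pi[A_1,A_2]=O(a^{-2})$. But $|\tr\Pi A_3|\ge a$ and $[A_1,A_2]-A_3=O(1)$. Hence $A_3$ is bounded, and likewise $A_1$ and $A_2$.

\medskip\noindent
(B) {\it Let $H\subset K\subset U$ and $\fk=\fh+[\fk,\fk]$. Let $\phi:\fk\to\fu$ be $H$-equivariant, equal to $\id$ on $\fh$ and sufficiently close to $\id$. Then $|\Ad_q\phi-\id|\le C|F|$ for some $q\in C_U(H)$, with $C$ independent of $\phi$.}

\smallskip
Choose $q$ so that $\eta=\Ad_q\phi-\id$ has minimal norm. Then $\eta$ is orthogonal to all maps $[\,\cdot\,,Y]$ with $H$-fixed $Y\in\fu$. The curvature of $\id+\eta$ is $\partial\eta+O(|\eta|^2)$, where $\partial$ is the Lie algebra coboundary. Now let $\eta'$ be any equivariant cocycle which vanishes on $\fh$. By Whitehead's lemma $\eta'=[\,\cdot\,,Y]$ on $[\fk,\fk]$. After averaging, $Y$ is $H$-fixed, and the equality then holds on all of $\fk$. So $\partial$ is injective on the subspace in which $\eta$ lies. This gives $|\eta|\le C(|F|+|\eta|^2)$, and (B) follows.

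\medskip
By a {\it level} we mean a triple $(U,\cO,\cZ)$, where $\cO\subset\cB$ is open and $\cZ\subset\cO$ is empty or consists of two points. We require that there is a nonempty compact connected set $\cC$ with $\cZ\subset\cC\subset\overline\cO$, and we define
$$e(\g)=\inf_\cC\max_\cC E_\g,\qquad
e^-(\g)=\max_\cZ E_\g,\qquad e^+(\g)=\inf_{\partial\cO}E_\g .$$
For empty sets we put $e^-=0$ and $e^+=\infty$. Thus $e$ is a minimum if $\cZ$ is empty and a mountain pass value otherwise. An optimal $\cC$ exists by (A), since Hausdorff limits of compact connected sets are connected. If $t^{-1}\g\le\g'\le t\g$, then $t^{-2}E_\g\le E_{\g'}\le t^2E_\g$, so the three functions are continuous. The level is called {\it active} at $\g$ if $e^-(\g)<e(\g)<e^+(\g)$.

We call $(G,H)$ {\it balanced} if there are finitely many levels (at least one), constants $\kappa_\alpha>0$ and a nonempty compact set $D$ of invariant metrics with the following property: every maximum point of
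\begin{equation}\label{S}
S(\g)=R(\g)-\sum_\alpha\kappa_\alpha e_\alpha(\g)
\end{equation}
on $D$ is an interior point of $D$, and all the levels are active there.

Suppose that this is the case. For small $|\lambda|$, a maximum point $\g_0$ of $S+\lambda\log\det\g$ on $D$ is again interior, and the levels are active at $\g_0$. Consider one level and an optimal set $\cC$ for $\g_0$. The negative gradient flow $\Phi_t$ of $E_{\g_0}$ exists for all $t\ge0$ by (A), and it descends to $\cB$. The set
$$\cC'=\Phi_1(\cC)\cup\Phi_{[0,1]}(\cZ)$$
is compact and connected and contains $\cZ$. It lies in $\cO$ because $e<e^+$, so it is optimal too. The energy decreases strictly along non-constant flow lines, and $e^-<e$. Therefore the set $\mathcal K\subset\cC'$ on which $E_{\g_0}=e(\g_0)$ consists of critical points.

We have $e(\g)\le\max_{\cC'}E_\g$, with equality at $\g_0$. The one-sided derivative of the right hand side at $\g_0$ in the direction $v$ is $-2\min_{\mathcal K}\langle T_\phi,v\rangle$. Maximality of $\g_0$ thus gives
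$$\sum_\alpha2\kappa_\alpha\min_{\phi\in\mathcal K_\alpha}\langle T_\phi,v\rangle
\le\langle Ric-\lambda\g_0,v\rangle$$
for every invariant symmetric tensor $v$. By the separation theorem, $Ric-\lambda\g_0$ belongs to the compact convex set $\sum_\alpha2\kappa_\alpha\,{\rm conv}\{T_\phi:\phi\in\mathcal K_\alpha\}$. So there are finitely many non-flat invariant Yang-Mills connections $\phi_j$ with
\begin{equation}\label{sum}
Ric-\lambda\g_0=\sum_{j=1}^N\gamma_jT_{\phi_j},\qquad\gamma_j>0 .
\end{equation}
Together they form one connection with structure group $G^N$, and (\ref{sum}) is the Einstein equation in (\ref{EYM}) for $\gamma=\bigoplus\gamma_jQ$. The scaling $(\g,\gamma,\lambda)\to(t\g,t\gamma,\lambda/t)$ removes the smallness of $\lambda$. We have shown:

\medskip\noindent
(C) {\it If $(G,H)$ is balanced, then for every $\lambda$ equations (\ref{EYM}) have an invariant solution of the form (\ref{sum}).}

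\section{EYM systems on $\R\times G/H$}\label{static}

Take a solution of (\ref{EYM}) and a Lorentzian manifold $X$ with $Ric_X=\lambda\g_X$. On $Y=X\times G/H$ we use the product metric and the pulled back connection. The Yang-Mills equation continues to hold, and $Ric_Y=T+\lambda\g_Y$. Hence the Einstein equations
$$Ric_Y-\frac12(R_Y-\Lambda)\,\g_Y=T-\frac14(\tr T)\,\g_Y$$
are satisfied with the constant $\Lambda=R_Y-\frac12\tr T-2\lambda$. For $\lambda=0$ we may choose $X=\R$, which gives the static solution
$$\g_Y=-dt^2+\g,\qquad\Lambda=\frac12R(\g).$$
According to the sign of $\lambda$, we may also take for $X$ Minkowski, de Sitter or anti-de Sitter spacetime.

Let us compare this with \cite{RT}. For $\g=Q=-B$ and the canonical connection $\phi|_\fm=0$ one has $Ric=\frac14\g+\frac12T_\phi$. So $Ric$ is proportional to $T_\phi$ only if the Killing metric is Einstein, as it is on symmetric spaces. Changing the metric alone does not always help. On $SU(3)/SU(2)$ the canonical connection is the only invariant connection in $G\to G/H$, and its tensor $T$ vanishes along the Hopf fibres. All invariant metrics have positive Ricci curvature in this direction. Thus this bundle carries no invariant solution with $\lambda\le0$, and other bundles are needed for Theorem 1.

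\section{The fibration $G/H\to G/K$}\label{fibration}

Let $(G,H)$ be regular and let $K$ be a closed subgroup such that
\begin{equation}\label{K}
H\subset K\subset G,\qquad K/H\ \mbox{connected},\qquad
\fh\ne\fk\ne\fg,\qquad\fk=\fh+[\fk,\fk].
\end{equation}
Then $(K,H)$ and $(G,K)$ are regular. Indeed, $\fk\cap(\fh+\fz(\fg))\subset\fh+\fz(\fk)$ and $\fc(\fk)\subset\fc(\fh)$. We mark objects on the fibre $K/H$ by the index 1 and objects on the base $G/K$ by the index 2. We shall make the base large and show that fibre and base then decouple.

Write $\fk=\fh\oplus\fm_1$ and $\fg=\fk\oplus\fm_2$, orthogonally for $Q$. Split $\fm_i=\fn_i\oplus\fz_i$, where $\fn_i=[\fh,\fm_i]$ and $\fz_i=\fm_i\cap\fc(\fh)$. This splitting is orthogonal for every $H$-invariant scalar product. From $\fc(\fh)\subset\fh+\fz(\fg)$ we get
\begin{equation}\label{z}
\fh\oplus\fz_1=\fh+(\fk\cap\fz(\fg)),\qquad
[\fk,\fz_2]\subset\fk\cap\fm_2=0,\qquad[\fk,\fm_2]=\fn_2 .
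\end{equation}
Moreover, the $\fz_2$-components of $[\fn_2,\fn_2]$ span $\fz_2$. To see this, let $V\in\fz_2$ be orthogonal to them. Since $\ad V\in\ad\fh$, it preserves $\fn_2$, and so it vanishes there. It also vanishes on $\fk\oplus\fz_2$. Thus $V$ is central, hence orthogonal to $\fk+[\fg,\fg]=\fg$.

\subsection*{The scalar curvature}

Fix $0<s\le1$. Let $\g_1,\g_2$ be $H$-invariant scalar products on $\fm_1,\fm_2$, with orthonormal bases $u_a$ and $x_i$. Let $\chi:\fm_2\to\fm_1$ be linear and $H$-equivariant, and put $\hat x=sx+\chi x$. We define $\g$ by declaring $u_a,\hat x_i$ orthonormal. For each $s$, the triples $(\g_1,\g_2,\chi)$ are coordinates on the space of all invariant metrics on $G/H$. The map $\chi$ is the sum of $\chi':\fn_2\to\fn_1$ and $\chi_0:\fz_2\to\fz_1$. In the estimates below, $\g_1,\g_2$ stay in compact sets, $|\chi|\le1$, and the constants are independent of $s$.

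For $u\in\fk$ let $\rho(u)=\ad u|_{\fm_2}$, and let $\sigma(u)$ be its $\g_2$-symmetric part. Denoting components in $\fm_1,\fm_2$ by subscripts, we define for $u\in\fm_1$ and $x,y\in\fm_2$
\begin{align*}
L_xu&=[\chi x,u]_1+\chi[u,x],\\
c(x,y)&=s[x,y]_2+[\chi x,y]-[\chi y,x],\\
A(x,y)&=s^2[x,y]_\fk+[\chi x,\chi y]-\chi c(x,y)\ \in\fk .
\end{align*}
Then $[\hat x,\hat y]=A(x,y)+\widehat{c(x,y)}$, and $[\hat x,u]=L_xu-\widehat{\rho(u)x}$ modulo $\fh$. For $u\in\fh$ we have $[\hat x,u]=-\widehat{\rho(u)x}$. Let $c_{ijk}=\g_2(c(x_i,x_j),x_k)$ and $A_{ij}=A(x_i,x_j)$, and sum over repeated indices. Computing the traces in the decomposition $\fg=\fk\oplus\hat\fm_2$, we find $B(u,u)=B_\fk(u,u)+\tr\rho(u)^2$ and
$$B(\hat x_i,\hat x_i)=\tr(L_{x_i}L_{x_i})+c_{ijk}c_{ikj}-2\g_2(\rho(A_{ij})x_i,x_j).$$
We insert this into (\ref{R}) and use $\tr L^2+|L|^2=2|L^{\rm sym}|^2$. The result is $R=R_1(\g_1)-P+R_\perp$, where
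\begin{align*}
P&=\sum_a|\sigma(u_a)|^2+\sum_i|L_{x_i}^{\rm sym}|^2+\frac14\sum_{i,j}|(A_{ij})_1|^2,\\
R_\perp&=-\frac14c_{ijk}c_{ijk}-\frac12c_{ijk}c_{ikj}+\g_2(\rho(A_{ij})x_i,x_j).
\end{align*}
With $b_{ijk}=\g_2([x_i,x_j]_2,x_k)$ and $M_{ijk}=\g_2([\chi x_i,x_j],x_k)$ we have $c_{ijk}=sb_{ijk}+M_{ijk}-M_{jik}$. The last term of $R_\perp$ equals
$$s^2\g_2(\rho([x_i,x_j]_\fk)x_i,x_j)+M_{jik}M_{ikj}-M_{iik}M_{jkj}-c_{ijk}M_{kij}.$$
The numbers $M_{jkj}$ are the components of an $H$-invariant linear form on $\fm_2$. It vanishes on $\fn_2$ by invariance and on $\fz_2$ by (\ref{z}). In the remaining terms $M$ enters only through $\sigma_{ijk}=\frac12(M_{ijk}+M_{ikj})$. Namely, collecting powers of $s$ gives
$$R_\perp=s^2R_2(\g_2)-2s\,b_{ijk}\sigma_{ijk}-\sigma_{ijk}\sigma_{ijk}+2\sigma_{ijk}\sigma_{jik}.$$
Here $R_2(\g_2)$ is expression (\ref{R}) for $G/K$, which makes sense even if $\g_2$ is not $K$-invariant. By (\ref{z}), $\sigma$ vanishes on $\fz_1$, so $|\sigma_{ijk}|\le C|\chi'|\sqrt P$. Consequently there is a $\delta>0$ such that
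\begin{align}
R(\g)&\le R_1(\g_1)+s^2R_2(\g_2)-\tfrac12P+Cs^2|\chi'|^2
&&\mbox{if }|\chi|\le\delta,\label{upper}\\
R(\g)&=R_1(\g_1)+s^2R_2(\g_2)+O(s^4)
&&\mbox{if }\chi=0,\ \sigma=0.\label{product}
\end{align}

Next we show that $P$ controls $\chi$:
\begin{equation}\label{control}
|\chi'|^2+s|\chi_0|\le C(\sqrt P+s^2).
\end{equation}
For $x,y\in\fn_2$ we have
\begin{equation}\label{A}
A(x,y)_1=A'(x,y)-s\chi_0([x,y]_{\fz_2})+O(s|\chi'|+s^2),
\end{equation}
where $A'(x,y)=[\chi'x,\chi'y]_1-\chi'[\chi'x,y]+\chi'[\chi'y,x]$. Let $A''$ be the $\fn_1$-component of $A'$. For $x\in\fn_2$ let $L''_x$ be the $\fn_1$-block of $L_x^{\rm sym}$. It is linear in $\chi'$ and independent of $\chi_0$. We claim that $L''=0$ and $A''=0$ imply $\chi'=0$.

Consider the closed subgroup $H_1=H\exp(\fk\cap\fz(\fg))$. The space $K/H_1$ has tangent space $\fn_1$ and carries the invariant metric $\g_1|_{\fn_1}$. On it we define the vector fields
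$$\xi_x(kH_1)=k_*\,\chi'(\Ad_{k^{-1}}x),\qquad x\in\fn_2,$$
which satisfy $k_*\xi_x=\xi_{\Ad_kx}$. Lifting them to $K$, one finds at the origin that $[\xi_x,\xi_y]=A''(x,y)$ and that the Lie derivative of the metric along $\xi_x$ is $-2L''_x$. Under our assumption the $\xi_x$ are therefore commuting Killing fields. The Killing fields form a compact Lie algebra, which has an invariant scalar product. If $X^*$ is the field generated by $X\in\fk$, then
$$|\xi_{[X,x]}|^2=\pm\langle[X^*,\xi_x],\xi_{[X,x]}\rangle
=\pm\langle X^*,[\xi_x,\xi_{[X,x]}]\rangle=0 .$$
Since $[\fk,\fn_2]=\fn_2$, the claim follows.

By homogeneity and compactness we conclude that $|\chi'|^2\le C(|\chi'||L''|+|A''|)$. The $\fn_1$-component of (\ref{A}) now gives $|\chi'|^2\le C(\sqrt P+s|\chi'|+s^2)$, and hence the bound on $\chi'$ in (\ref{control}). The $\fz_1$-component then gives the bound on $\chi_0$, because the vectors $[x,y]_{\fz_2}$ span $\fz_2$.

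\subsection*{Levels coming from the fibre}

Let $(U,\cO,\cZ)$ be a level of $(K,H)$. Restriction to $\fk$ defines a map $r:\cB\to\cB_1$, and extension by zero on $\fm_2$ defines a right inverse $\iota$. We have $E_\g(\phi)\ge E_{\g_1}(r\phi)$. The curvature of $\iota\phi$ vanishes on $\fm_1\times\fm_2$, so $E_\g(\iota\phi)=E_{\g_1}(\phi)+O(|\chi|^2+s^4)$ uniformly on bounded sets. Thus $(U,r^{-1}\cO,\iota\cZ)$ is a level of $(G,H)$. Its functions, marked by a tilde, satisfy
\begin{equation}\label{fibre}
\begin{gathered}
0\le\tilde e(\g)-e(\g_1)\le C(|\chi|^2+s^4),\\
\tilde e^-(\g)\le e^-(\g_1)+C(|\chi|^2+s^4),\qquad
\tilde e^+(\g)\ge e^+(\g_1).
\end{gathered}
\end{equation}

\subsection*{Levels coming from the base}

Let $(U,\cO,\cZ)$ be a level of $(G,K)$. Pulling back connections is the inclusion $\cA_2\subset\cA$, and
\begin{equation}\label{pull}
E_\g(\phi)=s^4E_{\g_2}(\phi)\qquad\mbox{for }\phi\in\cA_2 .
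\end{equation}
An element of $C_U(H)$ which maps one point of $\cA_2$ to another centralizes $\fk$, hence $K$. So $\cB_2$ is a closed subset of $\cB$. It lies in the closed set $\cN\subset\cB$ defined by $F(\fk,\fg)=0$. It is open in $\cN$: by (B), a point of $\cN$ near $\cB_2$ has a representative with $\phi|_\fk=\id$, and then $F(\fk,\fg)=0$ says that $\phi$ is $K$-equivariant. Define
$$\tilde\cO=\{\phi\in\cB:\ {\rm dist}(\phi,\cO)<{\rm dist}(\phi,\cN\setminus\cO)\}.$$
This open set contains $\cO$. Its closure meets $\cN$ in $\overline\cO$, and its boundary meets $\cN$ only within $\partial\cO$. Thus $(U,\tilde\cO,\cZ)$ is a level of $(G,H)$.

Consider a sequence of metrics for which $s\to0$, $\chi'\to0$, and $\g_2$ tends to a $K$-invariant $\g_2^\infty$. We claim that
\begin{equation}\label{base}
s^{-4}\tilde e\to e(\g_2^\infty),\qquad
s^{-4}\tilde e^-\to e^-(\g_2^\infty),\qquad
\liminf s^{-4}\tilde e^+\ge e^+(\g_2^\infty).
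\end{equation}
The second statement and the upper bound in the first follow from (\ref{pull}).

For the lower bounds, let $\phi_s$ lie in the closure of $\tilde\cO$ and have energy $O(s^4)$. Evaluating $F$ on the orthonormal basis, we find successively
$$F(\fm_1,\fm_1)=O(s^2),\qquad F(\fm_1,\fm_2)=O(s),\qquad F(\fm_2,\fm_2)=O(1).$$
By (A), $\phi_s$ is bounded. Pass to a convergent subsequence. Its limit $\phi$ lies in $\cN$, hence in $\overline\cO\subset\cB_2$. By (B) we may choose the gauge so that $\phi_s|_\fk=\id+O(s^2)$. For $\zeta,\zeta'\in\fk\cap\fz(\fg)$ and $X\in\fg$ we then have
$$F(\zeta,X)=[\phi_s\zeta-\zeta,\phi_sX]=O(s^2),\qquad
F(\zeta,\zeta')=[\phi_s\zeta-\zeta,\phi_s\zeta'-\zeta']=O(s^4).$$
By (\ref{z}) the same bounds hold for arguments in $\fz_1$, where $\chi_0$ takes its values. Therefore
$$s^{-2}F(\hat x_i,\hat x_j)=F(x_i,x_j)+O(|\chi'|+s),$$
and $\liminf s^{-4}E_\g(\phi_s)\ge E_{\g_2^\infty}(\phi)$. Applied to points of $\partial\tilde\cO$, this proves the third statement in (\ref{base}). For the first, take optimal sets $\cC_s$. They are uniformly bounded, and any Hausdorff limit is a compact connected set between $\cZ$ and $\overline\cO$. Applying the inequality to each of its points gives the lower bound.

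\subsection*{The maximum}

Now assume that fibre and base are balanced. Denote the corresponding functions by $S_1=R_1-\sum\kappa_\alpha e_\alpha$ and $S_2=R_2-\sum\kappa_\beta e_\beta$, and their maxima on $D_1,D_2$ by $S_1^*,S_2^*$. On $G/H$ we take
$$S=R-\sum_\alpha\kappa_\alpha\tilde e_\alpha-s^{-2}\sum_\beta\kappa_\beta\tilde e_\beta .$$
Let $\bar\g_2$ be the average of $\g_2$ over $K$. The set $D$ is defined by
$$\g_1\in D_1,\qquad\bar\g_2\in D_2,\qquad|\g_2-\bar\g_2|\le\delta,\qquad|\chi|\le\delta .$$
We fix $\delta$ so small that these $\g_2$ are positive definite and (\ref{upper}) holds.

Take any sequence $s\to0$, and for each $s$ a maximum point $(\g_1,\g_2,\chi)$ of $S$ on $D$. We compare it with the metric formed from maximum points of $S_1,S_2$ and $\chi=0$. From (\ref{upper}), (\ref{product}), (\ref{fibre}) and (\ref{pull}) we obtain
\begin{equation}\label{compare}
\big(S_1^*-S_1(\g_1)\big)+\frac P2
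+s^2\Big(S_2^*-R_2(\g_2)+\sum_\beta\kappa_\beta s^{-4}\tilde e_\beta\Big)
\le Cs^2(|\chi'|^2+s^2).
\end{equation}
Since $\tilde e_\beta\ge0$, both $S_1^*-S_1(\g_1)$ and $P$ are $O(s^2)$. Hence $\sigma\to0$, and $\chi'\to0$ by (\ref{control}). Along a subsequence, $\g_1$ tends to a maximum point of $S_1$ and $\g_2$ tends to a $K$-invariant $\g_2^\infty\in D_2$. We may now divide (\ref{compare}) by $s^2$ and use (\ref{base}):
$$\limsup\frac P{2s^2}+S_2^*-S_2(\g_2^\infty)\le0 .$$
So $\g_2^\infty$ is a maximum point of $S_2$ and $P=o(s^2)$. By (\ref{control}), $\chi_0\to0$ as well.

The limit of $(\g_1,\g_2,\chi)$ is therefore an interior point of $D$, which in our coordinates does not depend on $s$. By (\ref{fibre}) and (\ref{base}), all levels are eventually active along the subsequence. As the sequence was arbitrary, every maximum point has the required properties once $s$ is small. This proves:

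\medskip\noindent
(D) {\it If $K$ satisfies (\ref{K}) and both $(K,H)$ and $(G,K)$ are balanced, then $(G,H)$ is balanced.}

\section{Primitive spaces}\label{primitive}

We call a regular pair {\it primitive} if no subgroup satisfies (\ref{K}). Put $\fz=\fm\cap\fc(\fh)$. Let $\fl\ne\fg$ be an $\Ad(H)$-invariant subalgebra containing $\fh$. The semisimple algebra $[\fl,\fl]$ generates a compact group normalized by $H$. Its product with $H$ satisfies (\ref{K}) unless $[\fl,\fl]\subset\fh$. For a primitive pair we thus have $[\fh,\fl\cap\fm]\subset\fh\cap\fm=0$, that is,
\begin{equation}\label{toral}
\fl\subset\fh\oplus\fz .
\end{equation}

In this section we treat the case $\fz=0$. Describe a metric by the $Q$-symmetric operator $p=\g^{-1}$, with eigenvalues $p_i$ and $Q$-orthonormal eigenvectors $v_i$. With $\beta_i=-B(v_i,v_i)$ and $f_{ijk}=Q([v_i,v_j],v_k)$, formula (\ref{R}) becomes
\begin{equation}\label{diag}
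R=\frac12\sum_i\beta_ip_i-\frac14\sum_{i,j,k}f_{ijk}^2\frac{p_ip_j}{p_k}.
\end{equation}
This has two consequences, valid for every regular pair. First, $R(Q)>0$, because $\sum_{j,k}f_{ijk}^2\le\beta_i$ and not all $\beta_i$ vanish. Second, suppose that a sequence with $R\ge0$ converges to a semidefinite operator $p$. We may assume that the eigenvectors converge. Then $f_{ijk}\to0$ whenever $p_k\to0$ and $p_i,p_j$ have positive limits. Hence $\fh\oplus\im p$ is an $\Ad(H)$-invariant subalgebra.

For $\fz=0$ it now follows from (\ref{toral}) that the metrics with $R\ge0$ and $|p|=1$ form a compact set, as in \cite{WZ}.

We need a level which is active everywhere. If $G\to G/H$ has no flat invariant connection, we take $U=H$, $\cO=\cB$ and $\cZ=\emptyset$. Then $e>0$ by (A). Otherwise there is a flat $\phi_0:\fg\to\fh$, and we take $U=G$, $\cO=\cB$ and $\cZ=\{\id,\phi_0\}$. These two flat connections are inequivalent, since they have different ranks. By (B) with $K=G$, the class of $\id$ is isolated among the flat classes. An optimal set $\cC$ therefore contains a non-flat connection, and again $e>0$.

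In both cases $e^-=0$ and $e^+=\infty$. As functions of $p$, $R$ and $e$ are homogeneous of degree one and two. So $S=R-e$ takes positive values, and the sets $\{S\ge\epsilon\}$ with $\epsilon>0$ are compact. We take for $D$ such a set with $\epsilon<\sup S$ and obtain:

\medskip\noindent
(E) {\it A primitive pair with $\fz=0$ is balanced.}

\section{The case of circle bundles -- a relation to the sphaleron}\label{circle}

Let $(G,H)$ be primitive with $\fz\ne0$. Then condition (i) holds. We put $\fl=\fh\oplus\fz=\fh+\fz(\fg)$ and $\fn=\fl^\perp$. By (\ref{perfect}) and (\ref{toral}), $\fl$ is a maximal subalgebra.

A nonzero $V\in\fz$ commutes with $\fl$. It is not central in $\fg$, for otherwise it would be orthogonal to $\fh+[\fg,\fg]$. The top eigenspace of $-(\ad V)^2$, added to $\fl$, gives a subalgebra, so it equals $\fn$. Thus $[\fn,\fn]\subset\fl$, and after scaling $V$ the operator $J=\ad V|_\fn$ is a complex structure. Any $\fl$-submodule of $\fn$, added to $\fl$, gives a subalgebra too. Hence $\fn$ is irreducible, with commutant $\R+\R J=\mathbb C$. The centre of $\fl$ acts on $\fn$ by multiples of $J$, with kernel $\fz(\fg)$, and so $\dim\fz=1$. In other words, $G/H$ is a circle bundle over an irreducible Hermitian symmetric space. We denote the complex dimension of the latter by $\nu$.

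Let $V_0$ be the component of $V$ in $[\fg,\fg]$. It is not in $\fh$, since $Q(V_0,V)\ne0$, and we use $\fn\oplus\R V_0$ as complement of $\fh$. By irreducibility, $\fn$ and $V_0$ lie in one simple ideal. We scale $Q$ so that $|V_0|_Q=1$. Then $B=-2\nu Q$ on this ideal. For $x,y\in\fn$ we have
$$[x,y]=[x,y]'+Q(Jx,y)V_0,\qquad[x,y]'\in[\fl,\fl]\subset\fh .$$
For a $Q$-orthonormal basis of $\fn$, the relation $B(x,x)=-2\sum_j|[x,x_j]|^2$ gives
$$\sum_{i,j}Q(Jx_i,x_j)^2=2\nu,\qquad\sum_{i,j}|[x_i,x_j]'|^2=2\nu(\nu-1).$$

The general invariant metric has an orthonormal basis $\sqrt p\,x_i$, $\sqrt{pt}\,V_0$ with numbers $p,t>0$. For $U=G$ the general element of $\cA$ is
$$\phi|_\fn=a\in\mathbb C,\qquad\phi V_0=bV_0+w,\qquad b\in\R,\ w\in\fz(\fg).$$
Connections of this form are familiar from Yang-Mills theory on fixed Sasakian backgrounds \cite{Sasaki}. With the gauge invariant quantity $\tau=|a|^2$, the curvature reads
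$$F(x,y)=(\tau-1)[x,y]'+Q(Jx,y)\big((\tau-b)V_0-w\big),\qquad F(V_0,x)=(b-1)aJx .$$
Hence
\begin{align*}
R&=2\nu p\Big(\nu-\frac1{4t}\Big),\\
E&=2\nu p^2\Big((\nu-1)(1-\tau)^2+(\tau-b)^2+|w|^2+2t\tau(1-b)^2\Big).
\end{align*}

We choose the level with $\cO=\cB$ and the end points $(a,b,w)=(0,0,0)$ and $(1,1,0)$. For fixed $\tau$ the energy is minimal at $w=0$, $b=\tau(1+2t)/(1+2t\tau)$, where it equals $2\nu p^2f(\tau,t)$ with
$$f(\tau,t)=(1-\tau)^2\Big(\nu-\frac1{1+2t\tau}\Big).$$
These minima form a path between the end points, and every connected set containing the end points meets each $\tau\in[0,1]$. Therefore
$$e=2\nu p^2\max_{0\le\tau\le1}f(\tau,t),\qquad e^-=2\nu p^2f(0,t).$$
The function $\log f(\cdot,\nu)$ is strictly concave on $(0,1)$, and its derivative vanishes at $\tau_0=1/(4\nu^2)$. In particular the level is active at $t=\nu$. Furthermore
$$S=R-e\le2\nu\Big(p\big(\nu-\tfrac1{4t}\big)-p^2f(\tau_0,t)\Big),$$
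with equality for $t=\nu$. Put $r=1/t$. The right hand side is negative for $r\ge4\nu$. For $r<4\nu$ it has a unique maximum in $p$, whose value is a positive constant times
$$\frac{(4\nu-r)^2(r+2\tau_0)}{(\nu-1)r+2\nu\tau_0}.$$
This function is strictly log-concave, because $(r+2\tau_0)/((\nu-1)r+2\nu\tau_0)$ is positive and concave. Its logarithmic derivative at $r=1/\nu$ is
$$-\frac{2\nu}{4\nu^2-1}+\frac{2\nu^2}{2\nu+1}-\frac{2\nu(\nu-1)}{2\nu-1}=0 .$$
So $S$ has a unique global maximum, which lies at $t=\nu$. Taking for $D$ a compact neighbourhood of it, we conclude:

\medskip\noindent
(F) {\it A primitive pair with $\fz\ne0$ is balanced.}
\medskip

Here the static solution needs only one copy of $G$, and it is explicit:
$$a=b=\frac1{2\nu},\qquad w=0,\qquad t=\nu,\qquad
p=\frac{2\nu^2}{(2\nu-1)^2},\qquad\gamma=2Q .$$
For $\nu=1$ this is the round metric on $S^3$ with one half of the Maurer-Cartan form, that is, the sphaleron of \cite{Hosotani,RT}.

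We can now collect our results. By (D), (E), (F) and induction on $\dim G/H$, {\it every regular pair is balanced}.

Let $G$ and $H$ be as in Theorem 1. If $\fc(\fh)\subset\fh$, the pair is regular and (C) applies directly. If $H$ is connected, let $G_1$ be the identity component of its centralizer in $G$. The group $G'=G\times G_1$ acts on $G/H$ by $(g,l)\cdot xH=gxl^{-1}H$, with the connected stabilizer
$$H'=\{(hl,l):\ h\in H,\ l\in G_1\}.$$
Condition (\ref{perfect}) holds, since $\fg\oplus0\subset[\fg',\fg']$ and $\fh'$ projects onto $\fg_1$. If $(X,Y)$ centralizes $\fh'$, then $X$ and $Y$ lie in the centre of $\fg_1$. Hence $(X,Y)=(X,X)+(0,Y-X)\in\fh'+\fz(\fg')$. So $(G',H')$ is regular.

We apply (C) to this pair, with a product scalar product $Q$. Each connection in (\ref{sum}) splits into two $G$-invariant Yang-Mills connections with structure groups $G$ and $G_1\subset G$, and $T_\phi$ splits accordingly. We extend $G_1$ to $G$.

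In all cases the resulting bundles are associated with $G\to G/H$ through the inclusion $H\to G$ or the trivial homomorphism, so they are trivial. Finally, (\ref{sum}) is an equation in a vector space of dimension $d$. By Carath\'eodory's theorem for cones, at most $d$ nonzero terms are needed. This completes the proof of Theorem 1.

\section{Subgroups of maximal rank and the canonical connection}

Let $G$ again be compact, connected and semisimple. Assume that $\fc(\fh)\subset\fh$ and that there is no nonzero $H$-equivariant linear map $\fm\to\fh$. The root space decomposition shows that both conditions hold if $H$ has maximal rank. The canonical connection, with curvature $F(X,Y)=-[X,Y]_\fh$ on $\fm$, is then the only invariant connection in $G\to G/H$. Hence it solves the Yang-Mills equation for every invariant metric.

Fix any $\Ad(H)$-invariant scalar product $\gamma$ on $\fh$. In the notation of (\ref{diag}) put
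$$S=R-\frac12E,\qquad E(p)=\sum_{i,j}p_ip_j\,|[v_i,v_j]_\fh|_\gamma^2 .$$
Critical points of $S$ solve (\ref{EYM}) with $\lambda=0$. The function $E$ is a quadratic form in $p$. Suppose that it vanishes at an invariant semidefinite $p$, and let $W=\im p$. Then $Q([\fh,W],W)=0$, so $[\fh,W]=0$ and $W=0$. It follows that $S\le C|p|-C^{-1}|p|^2$. On the other hand $\sup S>0$, because $R(Q)>0$. A maximizing sequence therefore has a subsequence with a semidefinite limit $p\ne0$.

By section \ref{primitive}, $\fk=\fh\oplus\im p$ is an $\Ad(H)$-invariant subalgebra. Suppose that $\fk\ne\fg$. Since $\im p=[\fh,\im p]$, it belongs to a subgroup $K$ as in (\ref{K}), and $p$ defines a metric $\g_1$ on $K/H$. Let $I$ be the set of indices for which $p_i$ has a positive limit. In the second sum of (\ref{diag}) we keep the terms with $i,j,k\in I$, and those with $k\notin I$ and exactly one of $i,j$ in $I$. Using $p_j/p_k+p_k/p_j\ge2$, we get along the sequence
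$$R\le\frac12\sum_{i\in I}\Big(\beta_i-\sum_{j,k\notin I}f_{ijk}^2\Big)p_i
-\frac14\sum_{i,j,k\in I}f_{ijk}^2\frac{p_ip_j}{p_k}+o(1).$$
The expression in brackets tends to $-B_\fk(v_i,v_i)$. Hence $\sup S\le R_1(\g_1)-\frac12E(p)$.

Now take the metric of section \ref{fibration} with this $\g_1$, with $\g_2=Q$ and $\chi=0$. By (\ref{product}) and $[\fm_1,\fm_2]_\fh=0$ it has
$$S=R_1(\g_1)-\frac12E(p)+s^2R_2(Q)+O(s^4).$$
As $R_2(Q)>0$, this exceeds the supremum for small $s$, which is impossible. So $p$ is positive definite and $S$ attains its maximum. We have proved:

\medskip\noindent
{\bf Theorem 2.} {\it Let $G$ be compact, connected and semisimple, and let $H\ne G$ be a closed subgroup of maximal rank, or more generally one satisfying the two conditions at the beginning of this section. For every $\Ad(H)$-invariant scalar product $\gamma$ on $\fh$ there is an invariant metric which, together with the canonical connection, gives a static EYM system on $\R\times G/H$ with gauge group $H$.}
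\medskip

In particular, on every generalized flag manifold the bundle and the gauge field of \cite{RT} can be kept and the couplings can be prescribed. Only the metric and the cosmological constant have to be adjusted.

\end{document}
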